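\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P^1}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ross and Witt Nystr\"om describing the harmonic discs of certain solutions to the complex Homogeneous Monge-Amp\`ere equation in terms of the Hele-Shaw flow. It needs no regularity theory, either for the equation or for the flow. The original statement must be corrected by a set of area zero, as we show by example. We also prove directly, from an explicit formula, that harmonic discs can miss an open set, and deduce from Montel's theorem that this survives $C^0$-small perturbations of the boundary data.
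\end{abstract}

\title[Harmonic Discs and the Maximum Principle]{Harmonic Discs of the Homogeneous Monge-Amp\`ere Equation via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\omega=dd^c\ln(1+|z|^2)$ be the Fubini-Study form on $\PP$, let $\DD$ be the unit disc, and let $\pi\colon\PP\times\overline\DD\to\PP$ be the projection. By \emph{boundary data} we mean a smooth function $\phi(z,\tau)$ on $\PP\times\partial\DD$ with $\omega+dd^c\phi(\cdot,\tau)>0$ for each $\tau$. The weak solution of the complex Homogeneous Monge-Amp\`ere equation (HMAE) $(\pi^*\omega+dd^c\Phi)^2=0$ with these data is the envelope
\begin{equation}\label{eq:Phi}
\Phi=\sup\{\Psi:\Psi\text{ is usc on }\PP\times\overline\DD,\ \pi^*\omega\text{-psh on }\PP\times\DD,\ \Psi\le\phi\text{ on }\PP\times\partial\DD\}.
\end{equation}
Here usc and psh stand for upper semicontinuous and plurisubharmonic. Constants are $\pi^*\omega$-psh and each $\Psi$ is subharmonic in $\tau$, so $\min\phi\le\Phi\le\max\phi$.

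\begin{definition*}
The graph of a holomorphic map $g\colon\DD\to\PP$ is a \emph{harmonic disc} of $\Phi$ if $g^*\omega+dd^c\,\Phi(g(\tau),\tau)=0$ on $\DD$.
\end{definition*}

When $\Phi$ is smooth and K\"ahler on every fibre, such discs foliate $\PP\times\DD$. Ross and Witt Nystr\"om \cite{RW} discovered that in general they need not even be dense. They considered data of the form $\phi(\tau z)$, where $\phi$ is a smooth K\"ahler potential on $\PP$, and related the discs to the Hele-Shaw domains
$$\Omega_t=\{\psi_t<\phi\},\qquad \psi_t=\sup\{\psi:\psi\text{ is $\omega$-subharmonic},\ \psi\le\phi,\ \nu_0(\psi)\ge t\},$$
for $0\le t\le1$. The condition $\nu_0(\psi)\ge t$ means that $\psi\le t\ln|z|^2+O(1)$ near $z=0$. Our purpose is to give elementary proofs of their results, beginning with the main one.

\begin{maintheorem}\label{thm:discs}
Let $\phi$ be a smooth K\"ahler potential on $\PP$ and let $\Phi$ solve the HMAE with boundary data $\phi(\tau z)$. The harmonic discs of $\Phi$ are exactly the graphs of the following maps $g$:
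\begin{enumerate}
\item the constant map $g\equiv0$;
\item the maps $g(\tau)=z/\tau$ with $z\in\PP\setminus\Omega_1$;
\item the maps for which $\tau\mapsto\tau g(\tau)$ is a Riemann mapping, sending $0$ to $0$, onto a domain $D\subset\PP$ such that, for some $t\in(0,1]$, we have $\Omega_t\subset D$ and $D\setminus\Omega_t$ has area zero.
\end{enumerate}
\end{maintheorem}

\begin{remark*}
In \cite{RW} case (3) is stated with $D=\Omega_t$. Our condition forces $\Omega_t\subset D\subset\overline{\Omega_t}$, so the two agree whenever $\Omega_t$ is the interior of its closure, for instance when it is smoothly bounded. In general the null set cannot be omitted: Section \ref{sec:null} gives counterexamples to the literal statement, one with $t=1$ and one with $t=1/2$.
\end{remark*}

The other two theorems are deduced in \cite{RW} from the first. Our proofs of them use neither Theorem \ref{thm:discs} nor the Hele-Shaw flow.

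\begin{maintheorem}\label{thm:gap}
There is a smooth K\"ahler potential $\phi$ such that, for the boundary data $\phi(\tau z)$, no harmonic disc meets the open set
$$U=\{(z,\tau)\in\PP\times\overline\DD:\ 0<|z^{-2}-\tau^2|<1/2\}.$$
This set intersects $\PP\times\partial\DD$.
\end{maintheorem}

\begin{maintheorem}\label{thm:perturb}
Suppose the harmonic discs for some boundary data $\phi$ all miss an open set $U$, and let $U'$ be relatively compact in $U\cap(\PP\times\DD)$. Then there is an $\epsilon>0$ such that the harmonic discs for any boundary data $\phi'$ with $\|\phi'-\phi\|_{C^0}<\epsilon$ all miss $U'$.
\end{maintheorem}

The perturbations in \cite{RW} are required to be small in $C^2$. See \cite[Sec.~6]{RW} for the consequences of these two theorems for the partial regularity theory of Chen-Tian \cite{ChenTian}. For completeness, Section \ref{sec:multiple} recovers the more general statements \cite[Thms.~4.1, 4.2]{RW}, which apply to any flow that is multiply connected for an interval of times.

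\subsection*{Comparison with other works}

The closest work is \cite{RW}, of which a later account is given in the survey \cite{RWSurvey}. Our proof of Theorem \ref{thm:discs} keeps three ideas from \cite{RW}: the Legendre formula obtained from Kiselman's minimum principle, the use of the maximum principle along a disc, and the counting of preimages. The proof that the listed discs are harmonic is essentially theirs (see also \cite[Sec.~2]{RWRank}).

What we remove is the machinery. In \cite{RW} the time $t$ attached to a disc is read off from a Hamiltonian, whose definition rests on the $C^{1,1}$ estimates of Chen \cite{Chen} and B\l ocki \cite{Blocki}. That proof also draws on regularity theory for the obstacle problem, and on a second, singular, Dirichlet problem related to the first by a blow-up. Here $t$ comes from an arbitrary supporting line of a convex function, so $\Phi$ is never differentiated. In the coordinate $w=1/z$ no second Dirichlet problem is needed, and the little regularity we require of the flow follows by translating competitors, a device of Walsh \cite{Walsh} and Bedford-Taylor \cite{BT}. Beyond textbook facts on holomorphic and (pluri)subharmonic functions, everything we use is proved below.

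For Theorem \ref{thm:gap} we pull back $\omega$ by a map whose fibres are conics. Polynomial pullbacks are a familiar source of Monge-Amp\`ere foliations \cite{BLM} and of equilibrium measures \cite{BaloghMerzi}, and square roots were used by Wermer \cite{Wermer} to exclude analytic discs from polynomial hulls. In Theorem \ref{thm:perturb} we argue by compactness, as in \cite{RW}. There normality of the discs is derived from Donaldson's Openness Theorem \cite{Donaldson}, whereas we obtain it by lifting them to $\CC^2$.

\section{The Hele-Shaw flow}\label{sec:HS}

We work in the coordinate $w=1/z$, and from now on $\CC$ and $\infty$ refer to this coordinate. The source of the flow is then at $\infty$. The function
$$Q(w):=\phi(1/w)+\ln(1+|w|^2)$$
is smooth on $\CC$, has bounded first and second derivatives, and satisfies $\Delta Q>0$. For $t\in[0,1]$ call a subharmonic function $q$ on $\CC$ \emph{$t$-admissible} if
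$$q\le Q\qquad\text{and}\qquad q\le(1-t)\ln|w|^2+O(1)\text{ near }\infty.$$
These are just the competitors for $\psi_t$ with $\ln(1+|w|^2)$ added. Let $Q_t$ be their supremum and put
$$u_t:=Q-Q_t=\phi-\psi_t,\qquad\text{so that}\qquad\Omega_t=\{u_t>0\}.$$
Note that $u_t$ increases with $t$, that $u_0=0$, and that $u_t(\infty)=+\infty$ for $t>0$. The following facts are of a standard kind (compare \cite{Hedenmalm}).

\begin{proposition}\label{prop:HS}
Let $t\in[0,1]$.
\begin{enumerate}
\item $Q_t$ is continuous and subharmonic, and $Q_t=(1-t)\ln(1+|w|^2)+O(1)$. In particular $u_t\colon\PP\to[0,+\infty]$ is continuous and $\Omega_t$ is open.
\item $Q_t$ is harmonic on an open set $A\subset\CC$ if and only if $A\setminus\Omega_t$ has area zero.
\item $\Omega_t$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $(1-t)\ln(1+|w|^2)+\min\phi$ is admissible. By the maximum principle on $\{|w|>1\}$, every admissible $q$ satisfies
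\begin{equation}\label{eq:growth}
q(w)\le\max_{|\zeta|\le1}Q(\zeta)+(1-t)\ln^+|w|^2.
\end{equation}
This gives the growth of $Q_t$. If $L$ is a Lipschitz constant for $Q$ and $q$ is admissible, then so is $q(w+h)-L|h|$ for any $h\in\CC$. Hence $Q_t$ is Lipschitz, and a continuous supremum of subharmonic functions is subharmonic.

(2) Each point of $\Omega_t\cap\CC$ lies in a disc $B$ with $\sup_BQ_t<\inf_BQ$. The Poisson modification of $Q_t$ on $B$ is admissible, so it equals $Q_t$. Thus $Q_t$ is harmonic on $\Omega_t\cap\CC$. Next, if $C$ bounds the norm of the Hessian of $Q$, then
$$\tfrac12\big(Q_t(w+h)+Q_t(w-h)\big)-C|h|^2$$
is admissible, and so is at most $Q_t(w)$. Dividing by $|h|^2$ and letting $h\to0$ along the two axes gives $0\le\Delta Q_t\le4C$ as distributions. So $\Delta Q_t$ is a bounded function vanishing on $\Omega_t$, and it vanishes on $A$ if $A\setminus\Omega_t$ has area zero.

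Conversely, if $Q_t$ is harmonic on $A$, then $u_t\ge0$ is smooth there and $\Delta u_t>0$. At a zero of $u_t$ the gradient vanishes, while one of $\partial_x^2u_t$, $\partial_y^2u_t$ does not. So $A\setminus\Omega_t$ is locally contained in a smooth curve, either $\{\partial_xu_t=0\}$ or $\{\partial_yu_t=0\}$.

(3) A component of $\Omega_t$ not containing $\infty$ would be bounded. On it $u_t$ would be positive and subharmonic with zero boundary values, which is impossible.
\end{proof}

\section{The Legendre Transform}\label{sec:legendre}

Write $\DD^\times=\DD\setminus\{0\}$. We need the following case of Kiselman's minimum principle \cite{Kiselman}, and include a proof by analytic discs in the manner of Poletsky \cite{Poletsky}.

\begin{lemma}\label{lem:min}
Let $G\colon\CC\times\DD^\times\to\mathbb R$ be psh and depend only on $w$ and $|\tau|$. Then $m(w):=\inf_\tau G(w,\tau)$ is subharmonic or identically $-\infty$.
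\end{lemma}

\begin{proof}
Being an infimum of usc functions, $m$ is usc. Let $B$ be a disc with centre $w_0$, and let $\eta>m$ be a continuous function on $\partial B$. Near each point of $\partial B$ the inequality $G(w,e^{s/2})<\eta(w)$ holds for some constant $s<0$. Its left side is convex in $s$, so a partition of unity gives a continuous $s\colon\partial B\to(-\infty,0)$ with $G(w,e^{s(w)/2})<\eta(w)$.

Extend $s$ harmonically to $B$. Then $s=\ln|\sigma|^2$ for a holomorphic $\sigma\colon B\to\DD^\times$, so $G(w,e^{s(w)/2})$ is subharmonic on $B$, and it is usc on $\overline B$. Its value at $w_0$, and hence $m(w_0)$, is at most the mean of $\eta$. Now let $\eta$ decrease to $m$.
\end{proof}

Let $\Phi$ be as in Theorem \ref{thm:discs} and set
$$V(w,\tau):=\Phi(1/w,\tau)+\ln(1+|w|^2)=\ln(1+|w|^2)+O(1).$$
Then $V$ is the largest psh function $v$ on $\CC\times\DD$ such that
\begin{equation}\label{eq:sub}
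v\le\ln(1+|w|^2)+O(1)\qquad\text{and}\qquad v(\tau w,\tau)\le Q(w)\ \text{ on }\CC\times\DD^\times.
\end{equation}
Indeed, if $\Psi$ competes in \eqref{eq:Phi}, then $v=\Psi+\ln(1+|w|^2)$ satisfies the second inequality for $|\tau|=1$, and hence for all $\tau$ by the maximum principle. Conversely, given $v$, the first inequality lets $v-\ln(1+|w|^2)$ extend across $w=\infty$, and the second shows that its usc extension to $|\tau|=1$ competes in \eqref{eq:Phi}. Both inequalities pass from $V$ to its usc regularization, so $V$ is psh and $\Phi$ is $\pi^*\omega$-psh.

The next formula is a version of \cite[Thm.~2.7]{RW}.

\begin{proposition}\label{prop:legendre}
For $w\in\CC$ and $\tau\in\DD^\times$,
$$V(\tau w,\tau)=\max_{0\le t\le1}\{Q_t(w)+(1-t)\ln|\tau|^2\}.$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:HS}(1),
\begin{equation}\label{eq:vt}
Q_t(w/\tau)+(1-t)\ln|\tau|^2=(1-t)\ln(|\tau|^2+|w|^2)+O(1).
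\end{equation}
So the left side extends across $\tau=0$ to a psh function satisfying \eqref{eq:sub}, and is therefore at most $V$. This proves one inequality. In particular, taking $t=0$,
\begin{equation}\label{eq:barrier}
Q(w)+\ln|\tau|^2\le V(\tau w,\tau)\le Q(w).
\end{equation}

The conditions \eqref{eq:sub} are preserved on replacing $v$ by $v(e^{i\theta}w,e^{i\theta}\tau)$. Hence the psh function $V(\tau w,\tau)$ depends only on $w$ and $s=\ln|\tau|^2$, and is convex in $s<0$. Fix $(w_0,\tau_0)$ and choose a supporting line of this convex function of $s$ at that point. By \eqref{eq:barrier} its slope lies in $[0,1]$; call the slope $1-t$. The infimum
$$m(w):=\inf_{\tau\in\DD^\times}\{V(\tau w,\tau)-(1-t)\ln|\tau|^2\}$$
is then attained at $\tau_0$ when $w=w_0$.

By Lemma \ref{lem:min}, $m$ is subharmonic. Letting $|\tau|\to1$ gives $m\le Q$, and taking $\tau=1/w$ gives $m\le(1-t)\ln|w|^2+O(1)$ for $|w|>1$. So $m$ is $t$-admissible, and $m(w_0)\le Q_t(w_0)$ is the other inequality.
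\end{proof}

\section{Harmonic discs}\label{sec:discs}

\subsection{Proof of Theorem \ref{thm:discs}}

In terms of $z$, the lower bound in \eqref{eq:barrier} reads
$$\Phi(z,\tau)\ge\phi(\tau z)+\ln\frac{1+|\tau z|^2}{1+|z|^2}.$$
By upper semicontinuity $\Phi(0,\tau)\ge\phi(0)$, and the maximum principle gives the reverse inequality. So the graph of $g\equiv0$ is a harmonic disc.

Assume from now on that $g\not\equiv0$. Let $f:=1/(\tau g)$, which is the map $\tau g(\tau)$ written in the coordinate $w$. Removing from $\DD$ the origin and the zeros of $g$ leaves a connected open set $\DD'$, on which $f$ is finite and
$$p(\tau):=V(\tau f(\tau),\tau)$$
is subharmonic. The measure $g^*\omega+dd^c\,\Phi(g(\tau),\tau)$ equals $dd^cp$ on $\DD'$, and it has no atoms because its local potentials are bounded. Thus the graph of $g$ is a harmonic disc exactly when $p$ is harmonic on $\DD'$. By Proposition \ref{prop:legendre} the functions
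$$e_t(\tau):=p(\tau)-Q_t(f(\tau))-(1-t)\ln|\tau|^2,\qquad 0\le t\le1,$$
are nonnegative on $\DD'$, and at each point one of them vanishes.
\medskip

\emph{Necessity.} Suppose $p$ is harmonic, and choose $t$ so that $e_t$ has a zero. Since $e_t$ is superharmonic and nonnegative, it vanishes identically. Hence $Q_t\circ f$ is harmonic on $\DD'$, and the inequality $e_t\le e_0$ becomes
\begin{equation}\label{eq:key}
u_t(f(\tau))\le-t\ln|\tau|^2.
\end{equation}
By continuity this holds on all of $\DD$.

If $f$ is a constant $w_0$, then $p$ is bounded, so $e_t\equiv0$ forces $t=1$. Letting $|\tau|\to1$ in \eqref{eq:key} gives $w_0\notin\Omega_1$, which is case (2).

Otherwise $f$ is an open map, with image $D$ say. It is locally invertible away from a discrete set, so $Q_t$ is harmonic on an open subset of $D$ with countable complement in $D$. By Proposition \ref{prop:HS}(2), $D\setminus\Omega_t$ has area zero. In particular $D$ meets $\Omega_t$, and so $t>0$.

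On a compact subset of $\Omega_t$ the function $u_t$ has a positive lower bound, so \eqref{eq:key} shows that $f\colon f^{-1}(\Omega_t)\to\Omega_t$ is proper. As $\Omega_t$ is connected, all its points have the same number $d\ge1$ of preimages, counted with multiplicity. We count those of $\infty$. Since $u_t=t\ln(1+|w|^2)+O(1)$, inequality \eqref{eq:key} gives $|f(\tau)|\le C/|\tau|$, so the only possible pole of $f$ is a simple one at $0$. Therefore $d=1$, $f(0)=\infty$ and $\Omega_t\subset D$.

Finally, suppose $f$ took the same value at two distinct points. Disjoint neighbourhoods of these points would have images overlapping in a nonempty open subset of $D$. This subset meets $\Omega_t$, contradicting $d=1$. So $f$ is injective and we are in case (3).
\medskip

\emph{Sufficiency.} In case (2), $f$ is a constant $w_0$ with $Q_1(w_0)=Q(w_0)$. Since $Q_1(w_0)\le p\le Q(w_0)$, the function $p$ is constant.

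In case (3) we have $\DD'=\DD^\times$, and $Q_t\circ f$ is harmonic there by Proposition \ref{prop:HS}(2). So $e_t$ is subharmonic. It is bounded near $0$ by \eqref{eq:vt}, because $\tau f(\tau)$ has a finite nonzero limit. As $|\tau|\to1$ the point $f(\tau)$ approaches $\partial D$, where $u_t=0$, so \eqref{eq:barrier} gives
$$0\le e_t(\tau)\le u_t(f(\tau))-(1-t)\ln|\tau|^2\longrightarrow0.$$
By the maximum principle $e_t\equiv0$, and hence $p$ is harmonic. \qed

\subsection{The Null Set Cannot Be Omitted}\label{sec:null}

The proof of \cite[Thm.~3.1]{RW} infers that a point near which $\psi_t$ is $\omega$-harmonic must lie in $\Omega_t$. This holds only almost everywhere, and the two examples below show that the difference affects the statement. They are not used elsewhere.

Put $R=\ln(1+|w|^2)$. Let $\rmax\ge\max$ be a regularized maximum that agrees with $\max$ when its arguments differ by at least $1/10$. It preserves smoothness and strict subharmonicity.

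\begin{example}
As in \cite[Sec.~2]{RWRank}, we take a potential that is minimal along a segment:
$$Q=\rmax\big((\operatorname{Im}w)^2/10,\ R-1\big)\ \text{ for }|w|\le2,\qquad Q=R-1\ \text{ for }|w|\ge2.$$
Then $\phi=Q-R$ is a smooth K\"ahler potential, $Q\ge0$, and $Q=0$ on $[-1,1]$. The zero function satisfies \eqref{eq:sub} and is $t$-admissible for all $t$. So $V\ge0$, and no $\Omega_t$ meets $[-1,1]$.

Let $g=4/(1+\tau^2)$. Then $f=(\tau+\tau^{-1})/4$ maps $\DD$ conformally onto $\PP\setminus[-\frac12,\frac12]$. The function $p=V((1+\tau^2)/4,\tau)$ is subharmonic on $\DD$, and $0\le p\le Q\circ f\to0$ as $|\tau|\to1$. Thus $p\equiv0$ and the graph of $g$ is a harmonic disc. But the image of $f$ contains $w=1$, so it is not any $\Omega_t$.
\end{example}

\begin{example}
Let $\ell=\ln(2|w|)$ and $B=\{|w-3|<1\}$, and let $\chi\in C^\infty_c(B)$ equal $1$ near $3$. For small $\epsilon>0$ the formula
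$$Q=\rmax\big(\ell+\epsilon|w-3|^2,\ R+\epsilon\chi\ln|w-3|\big)\ \text{ on }B,\qquad Q=R\ \text{ off }B$$
defines a smooth K\"ahler potential $Q-R$. On $\{|w|>1\}$ we have $Q\ge\ell$, with equality only at $3$. The function equal to $R$ for $|w|\le1$ and to $\ell$ for $|w|\ge1$ is $\frac12$-admissible, and by \eqref{eq:growth} it is $Q_{1/2}$. Hence $\Omega_{1/2}=D\setminus\{3\}$, where $D=\{1<|w|\le\infty\}$.

By Theorem \ref{thm:discs} the graph of $g\equiv1$ is a harmonic disc, and $f=1/\tau$ has image $D$. Yet $\Omega_t$ omits $3$ when $t\le\frac12$, and contains $\partial D$ when $t>\frac12$ by Lemma \ref{lem:nested} below.
\end{example}

\section{Proof of Theorem \ref{thm:gap}}

Consider the holomorphic map $P\colon\PP\times\CC\to\PP$ given by $P=w^2-\tau^2$, and the function
$$\Phi_0:=\tfrac12\ln(1+|P|^2)-\ln(1+|w|^2)=\tfrac12\ln(|z|^4+|1-\tau^2z^2|^2)-\ln(1+|z|^2).$$
It is smooth on $\PP\times\overline\DD$ and satisfies
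\begin{equation}\label{eq:pullback}
\pi^*\omega+dd^c\Phi_0=\tfrac12P^*\omega\ge0.
\end{equation}
On each fibre this form is strictly positive except at $w=0$ and $w=\infty$. Choose a smooth radial function $\chi\ge0$ on $\PP$ that vanishes for $\frac12\le|w|\le2$, equals $|w|^2$ near $w=0$, and equals $|w|^{-2}$ near $w=\infty$. For small $\delta>0$,
$$\phi:=\Phi_0(\cdot,1)+\delta\chi$$
is a K\"ahler potential, and $\phi(\tau z)=\Phi_0(z,\tau)+\delta\chi$ when $|\tau|=1$.

We claim that $\Phi=\Phi_0$ on $U=\{0<|P|<\frac12\}$. Since $\Phi_0$ competes in \eqref{eq:Phi}, we have $\Phi\ge\Phi_0$. Let $\Psi$ be any competitor and let $0<|c|<\frac12$. By \eqref{eq:pullback}, $\Psi-\Phi_0$ is subharmonic on the interior of the compact bordered curve
$$\{(w,\tau):w^2=\tau^2+c,\ |\tau|\le1\}.$$
On its boundary $\frac12<|w|^2<\frac32$, so $\chi=0$ and $\Psi\le\Phi_0$ there. The maximum principle gives $\Psi\le\Phi_0$ on the whole curve, proving the claim. These boundary points also show that $U$ meets $\PP\times\partial\DD$.

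Now suppose a harmonic disc $\{w=k(\tau)\}$ meets $U$. By the claim and \eqref{eq:pullback}, $P^*\omega$ vanishes along an open piece of the disc, so on that piece $P$ is a constant $c$ with $0<|c|<\frac12$. By the identity theorem $k(\tau)^2=\tau^2+c$ on all of $\DD$. This is impossible, since $\tau^2+c$ has a simple zero in $\DD$. \qed

\section{Proof of Theorem \ref{thm:perturb}}

\begin{proposition}\label{prop:compact}
Let boundary data $\phi_j$ converge uniformly to boundary data $\phi$, with solutions $\Phi_j$ and $\Phi$. If the graph of $g_j$ is a harmonic disc of $\Phi_j$, then a subsequence of $g_j$ converges locally uniformly to a map whose graph is a harmonic disc of $\Phi$.
\end{proposition}

\begin{proof}
Adding constants to the competitors in \eqref{eq:Phi} shows that $\sup|\Phi_j-\Phi|\le\sup|\phi_j-\phi|$. The same estimate, applied to $\phi$ and its pullbacks by rotations of the sphere $(\PP,\omega)$, shows that $\Phi(z,\tau)$ is continuous in $z$.

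Any holomorphic $g\colon\DD\to\PP$ can be written as $a/b$, with $a,b$ holomorphic and without common zeros. Its graph is a harmonic disc precisely when $\Phi(g(\tau),\tau)+\ln(|a|^2+|b|^2)$ is harmonic, that is, equal to $\ln|\sigma|^2$ for a nowhere vanishing holomorphic $\sigma$. Dividing $a$ and $b$ by $\sigma$, we see that this holds precisely when they can be chosen with
\begin{equation}\label{eq:lift}
|a(\tau)|^2+|b(\tau)|^2=e^{-\Phi(g(\tau),\tau)}.
\end{equation}
Choose such a pair $(a_j,b_j)$ for $g_j$ and $\Phi_j$. The functions $|a_j|^2+|b_j|^2$ lie between two positive constants independent of $j$. By Montel's theorem a subsequence of $(a_j,b_j)$ converges locally uniformly to a pair $(a,b)$, which has no common zeros. Then $g_j\to g:=a/b$ locally uniformly, and \eqref{eq:lift} passes to the limit.
\end{proof}

If Theorem \ref{thm:perturb} failed, there would be $\phi_j$ and $g_j$ as in the Proposition, together with points $(g_j(\tau_j),\tau_j)\in U'$. The limiting harmonic disc of $\Phi$ would then meet the compact set $\overline{U'}\subset U\cap(\PP\times\DD)$, contrary to hypothesis. \qed

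\section{Multiply Connected Hele-Shaw Domains}\label{sec:multiple}

We return to the notation of Sections \ref{sec:HS}--\ref{sec:discs}.

\begin{theorem}\label{thm:multiple}
Suppose $0<t_1<t_2<1$ and that no $\Omega_t$ with $t_1<t<t_2$ is simply connected. Then some open set $U\subset\PP\times\overline\DD$ that meets $\PP\times\partial\DD$ is missed by every harmonic disc of $\Phi$. In particular Theorem \ref{thm:perturb} applies to the data $\phi(\tau z)$.
\end{theorem}

\begin{lemma}\label{lem:nested}
For any smooth K\"ahler potential and $0<a<b\le1$ we have $\overline{\Omega_a}\subsetneq\Omega_b$ and $\Omega_b=\bigcup_{t<b}\Omega_t$.
\end{lemma}

\begin{proof}
The function $(1+|w|^2)^2\Delta Q$ is positive and continuous on $\PP$, so $\Delta Q(w+h)/\Delta Q(w)\to1$ uniformly as $h\to0$. For all small $h$ the function $Q(w)-\frac ab\,u_b(w+h)$ is therefore subharmonic, and hence $a$-admissible. Thus $u_a(w)\le\frac ab\,u_b(w+h)$, so $\Omega_a+h\subset\Omega_b$ for all small $h$, and $\overline{\Omega_a}\subset\Omega_b$. The constant $\min Q$ is admissible, so $\Omega_b$ omits the minimum points of $Q$. Hence $\Omega_b$ is not closed in $\PP$, and the inclusion is strict.

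As $t$ increases to $b$, the functions $Q_t\ge Q_b$ decrease to a subharmonic function. By \eqref{eq:growth} it is $b$-admissible, so it equals $Q_b$. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiple}]
Let $T$ be the set of times $t$ that occur in Theorem \ref{thm:discs}(3). For $t\in T$ there is a simply connected domain $D_t$ with $\Omega_t\subset D_t\subset\overline{\Omega_t}$. If a sequence in $T$ increased strictly to some $b\in(t_1,t_2)$, then by the Lemma $\Omega_b$ would be an increasing union of such domains, and so simply connected. Hence there are $t_1<a<b<t_2$ with $[a,b]\cap T=\emptyset$. Using the coordinate $w$ on the first factor, set
$$U:=\{(\tau w,\tau):\ 0<|\tau|\le1,\ w\notin\overline{\Omega_a},\ u_b(w)>-\ln|\tau|^2\}.$$
This set is open, and contains $(w,1)$ for each $w$ in the nonempty set $\Omega_b\setminus\overline{\Omega_a}$.

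The disc of type (1) misses $U$ because $\infty\in\Omega_a$, and those of type (2) miss it because $u_b=0$ off $\Omega_1$. For a disc of type (3), take $f$ and $t\in T$ as in the proof of necessity. If $t<a$, then $f(\DD)\subset\overline{\Omega_a}$. If $t>b$, then \eqref{eq:key} gives $u_b(f(\tau))\le u_t(f(\tau))\le-\ln|\tau|^2$. In both cases $(\tau f(\tau),\tau)\notin U$.
\end{proof}

\end{document}
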